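\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\opt}{\mathrm{opt}}

\title{Learning Sums of Independent Random Variables:\\ Nearly Matching Bounds for Every Sparse Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
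\maketitle

\begin{abstract}
An \emph{$\A$-sum} is a sum of independent random variables that all take values in a set $\A=\{a_1<\dots<a_k\}$ of non-negative integers. De, Long and Servedio learned such sums to accuracy $\eps$ from $(1/\eps)^{2^{O(k^2)}}\log\log a_k$ samples, and exhibited sets for which $\Omega(\log\log a_k)$ samples are needed. We show that the difficulty of each individual set is governed by one arithmetic quantity, its \emph{depth} $D(\A)\le\log_2a_k+4$. The depth counts the magnitudes that occur in minimal integer relations among differences of elements of $\A$. We prove two upper bounds:
\begin{enumerate}
\item For fixed $k$, an algorithm learns $\A$-sums from $O(\log D(\A)/\eps^2)+\tilde O(1/\eps^2)$ samples, in time $\eps^{-2}\,\mathrm{polylog}(a_k/\eps)$.
\item For arbitrary $k$, $O(k\log D(\A)/\eps^2)+\poly(k/\eps)$ samples suffice, even for agnostic learning.
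\end{enumerate}
We also prove that \emph{every} set $\A$ requires $\Omega_k(\log D(\A)/\eps^2)$ samples. For fixed $k\ge4$, it follows that the $\log\log a_k$ dependence is necessary for almost all sets. It is absent for geometric progressions and for all other one-parameter polynomial families.
\end{abstract}

\section{Introduction}

Adding independent random variables smooths them, and this often lets one learn the sum from a number of samples that does not depend on the number of summands. When the summands take a few widely separated integer values, the smoothing takes place along several arithmetic progressions at once. The cost of learning then depends on how these progressions overlap. This paper identifies the feature of the overlap that matters.

\medskip\noindent{\bf The learning problem.}
Fix $\A=\{a_1<\dots<a_k\}\subset\Z_{\ge0}$ with $k\ge2$. An \emph{$\A$-sum} is a random variable $S=X_1+\dots+X_N$, where the $X_i$ are independent and take values in $\A$. A learner receives $\A$, $N$, $\eps$ and independent draws from $S$. With probability $9/10$ it must output a distribution within total variation distance $\eps$ of $S$. Let $m^*(\A,\eps)$ be the least number of draws that suffices for all $N$. Throughout, $\eps$ is below a small absolute constant. Hidden constants are absolute unless a subscript or the text says otherwise.

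\subsection{Previous work}

Sample bounds independent of $N$ were found for $\A=\{0,1\}$ in \cite{DDS} and for $\A=\{0,\dots,k-1\}$ in \cite{DDOST,DKSa}. The vector that counts how often each value occurs is a Poisson multinomial distribution. It can be learned from $\tilde O_k(1/\eps^2)$ samples \cite{DKT,DKSb,DDKT}, or from $\poly(k/\eps)$ samples \cite{DKT}. A learner for $\A$-sums sees only one linear function of this vector.

The closest work is by De, Long and Servedio \cite{DLS}, who introduced the problem for general $\A$. For $k=3$ they use $\poly(1/\eps)$ samples. For $k\ge4$ their main algorithm uses
\[
(1/\eps)^{2^{O(k^2)}}\log\log a_k\ \text{ samples and }\ (1/\eps)^{2^{O(k^2)}}(\log a_k)^{\poly(k)}\ \text{ time.}
\]
They also prove an $\Omega(\log\log q)$ lower bound for the sets $\{0,1,p,q\}$ in which $p$ and $q$ are consecutive Fibonacci numbers.

\subsection{Two questions and our algorithmic results}

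These results leave two questions. Which sets are hard? And must the exponent of $1/\eps$ grow with $k$?

Put $d=k-1$. Let $T$ be a spanning tree of the complete graph on $\A$, rooted at $a_1$, with edges numbered $1,\dots,d$. Its \emph{length vector} $q\in\Z^d$ has as its $j$th entry the child endpoint of edge $j$ minus the parent endpoint. A \emph{relation} is a nonzero $v\in\Z^d$ with $q\cdot v=0$. It is \emph{minimal} if no relation $u$ satisfies $|u_j|\le|v_j|$ for all $j$, with strict inequality for some $j$. The \emph{scale} of a nonzero integer $x$ is the largest power of two that is at most $|x|$. Let $\cL(q)$ be the set of scales of nonzero entries of minimal relations.

\begin{definition}
The \emph{depth} of $\A$ is $D(\A)=2+\max|\cL(q)|$, where the maximum is over the length vectors of all spanning trees.
\end{definition}

Minimal relations are relative minima in the sense of Voronoi and Minkowski, which generalize the convergents of a continued fraction (see \cite{KU}). Thus the depth is an analogue of the length of a continued fraction. Always $D(\A)\le\log_2a_k+4$ (Lemma~\ref{lem:basic}). For $k=3$ each tree has one minimal relation up to sign, so $D(\A)\le4$.

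As in \cite{DLS}, arithmetic has unit cost. We include in this integer division and drawing a uniform integer from an interval.

\begin{theorem}[Learning in nearly linear time]\label{thm:fast}
There are a constant $c>0$ and an algorithm with the following guarantee. It is given $\A$, $\eps$ and draws from a distribution $P$ on $\Z$ that is $c\,6^{-k}\eps$-close to an $\A$-sum. It uses
\[
\frac{O(k\log D(\A))+2^{O(k^2)}\log^{O(k)}(1/\eps)}{\eps^2}\ \text{ samples and }\ \frac{2^{O(k^2)}\log^{O(k)}(a_k/\eps)}{\eps^2}\ \text{ time.}
\]
With probability $9/10$ it outputs a sampler for a distribution $\eps$-close to $P$. The expected running time of the sampler obeys the same time bound.
\end{theorem}

So the exponent $2^{O(k^2)}$ of $1/\eps$ becomes the optimal exponent $2$, in both samples and time, and $\log\log a_k$ becomes $\log D(\A)$. If running time is ignored, the dependence on $k$ can be made polynomial.

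\begin{theorem}[Polynomially many samples]\label{thm:poly}
Let $P$ be any distribution on $\Z$, and let $\opt$ be the infimum of its distances to $\A$-sums. Given $\A$, $\eps$ and
\[
O(k\log D(\A)/\eps^2)+\poly(k/\eps)
\]
draws from $P$, one can find with probability $9/10$ a distribution within $3\,\opt+\eps$ of $P$.
\end{theorem}

\subsection{Our lower bound}

\begin{theorem}[Lower bound for every support]\label{thm:lower}
There is a constant $C$ such that every $\A$ satisfies
\[
m^*(\A,\eps)=\Omega\left(\frac{k}{\eps^2}+\frac{\log D(\A)}{\log(1+k^{Ck}\eps^2)}\right).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For every $\A$ and $\eps$,
\[
\Omega_k\left(\frac{\log D(\A)}{\eps^2}\right)\le m^*(\A,\eps)\le O_k\left(\frac{\log D(\A)+\log^{O(k)}(1/\eps)}{\eps^2}\right).
\]
Uniformly in $k$, the quantities $m^*(\A,\eps)$ and $k\eps^{-1}\log D(\A)$ are each bounded by a fixed polynomial in the other.
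\end{corollary}

For the second assertion, note that Theorem~\ref{thm:lower} gives both $m^*=\Omega(k/\eps^2)$ and $m^*=\Omega(k^{-2}\log D(\A))$. Hence $(m^*)^4=\Omega(k\eps^{-1}\log D(\A))$. Theorem~\ref{thm:poly} gives the other direction.

Our last result shows that sets of the same size and magnitude can have very different depths.

\begin{theorem}[Typical and structured supports]\label{thm:depth}
Fix $k\ge4$.
\begin{enumerate}
\item[(a)] As $a\to\infty$, all but an $O_k(1/\log a)$ fraction of the $k$-subsets of $\{0,\dots,a\}$ have depth $\Omega(\log a/\log\log a)$.
\item[(b)] Fix $f_1,\dots,f_k\in\Z[x]$. The depth of $\{f_1(b),\dots,f_k(b)\}$ is bounded as $b$ ranges over the positive integers for which these values are distinct and non-negative.
\end{enumerate}
\end{theorem}

Thus almost every set needs $\Omega_k(\eps^{-2}\log\log a)$ samples, while $\{1,b,\dots,b^{k-1}\}$ needs only $\tilde O_k(\eps^{-2})$ however large $b$ is.

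\medskip\noindent{\bf Discussion.}
Corollary~\ref{cor:main} accounts for the transition between $k=3$ and $k=4$ found in \cite{DLS}: four is the smallest size at which the depth is unbounded. We do not determine the additive polylogarithmic term, or the exact dependence on $k$ of the coefficient of $\log D(\A)$. Our running time keeps a polylogarithmic factor in $a_k$ even for $k=3$, where \cite{DLS} state a time bound without one.

\medskip\noindent{\bf Organization.}
Sections~\ref{sec:utech} and~\ref{sec:ltech} describe the ideas. Sections~\ref{sec:prelim}--\ref{sec:structure} develop the tools, and the last four sections prove the four theorems in order.

\section{Techniques for the algorithms}\label{sec:utech}

For a suitable tree, an $\A$-sum is a translate of $q\cdot Y$. Here $Y$ is concentrated on a box in $\Z^d$ and is smooth on nearly the scale of that box. Following \cite{DLS}, we learn by convolving the empirical distribution with a kernel. The difficulty is to find the $d$ bandwidths of the kernel.

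The map $x\mapsto q\cdot x$ may be far from injective on the box. We shrink some sides until it is injective, in such a way that a bounded dilate of the new box still covers the image of the old one. Each shrunken side is determined by an entry of a minimal relation, so it has at most $D(\A)$ possible magnitudes. The other sides may be arbitrary, but they can be read off by decoding the difference of two samples. This extends the use of two samples and a modular inverse for $k=3$ in \cite{DLS}. For fixed $k$ and $\eps$ we obtain $D(\A)^{O(k)}$ candidate kernels, and selecting among them costs the $\log D(\A)$ term.

For Theorem~\ref{thm:poly} we replace the kernel by a sparse-plus-Gaussian approximation in the style of \cite{DKT}. The relations found while shrinking the box let us project away the directions of the Gaussian that have almost no effect on the sum. This step plays the role of the limit theorem of \cite{DLS}.

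\section{Techniques for the lower bound}\label{sec:ltech}

From \cite{DLS} we take the plan of working modulo one length and applying Fano's inequality. Their hard distributions rely on Fibonacci numbers, whereas ours must be built from an arbitrary set.

We extend the box spanned by a minimal relation to a relation-free box of nearly maximal volume. We then choose variances adapted to this box, except that one variance is made too small. Minkowski's theorem gives a character that is not smoothed out, and every nearly dominant character reveals the scale we started from. Different scales therefore give different dominant characters. We adjust the total variance until the largest nontrivial Fourier coefficient is $\Theta(\eps)$. The resulting distributions are $\Omega(\eps)$ apart, yet have divergence $O_k(\eps^2)$ from uniform.

\section{Preliminaries}\label{sec:prelim}

We identify random variables with their laws, and write $D=D(\A)$. Inequalities between vectors are coordinatewise. For $h\in[0,\infty]^d$ let $B(h)=\{x\in\R^d:|x_j|\le h_j\text{ for all }j\}$. We write $\lfloor x\rceil=\lfloor x+1/2\rfloor$, applied to each coordinate.

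\subsection{Tools from probability}

The next two results are needed only for Theorem~\ref{thm:poly}.

\begin{fact}[{\cite[Lemma 1]{DKT}}]\label{fact:round}
Let $0<\tau\le1/(2k)$. A sum of independent random standard basis vectors of $\R^k$ is within $O(\tau^{1/2}k^{5/2}\log^{1/2}(1/(\tau k)))$ in total variation of another such sum in which no outcome of any summand has probability in $(0,\tau)$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{DDKT}}]\label{fact:clt}
Let $C$ be a sum of independent random vectors in $\{0,e_1,\dots,e_n\}\subset\R^n$, and let $G$ be Gaussian with the same mean and covariance. If the least eigenvalue of the covariance is $s^2>0$, then $\dtv(C,\lfloor G\rceil)=O(n^{7/2}s^{-1/10})$.
\end{fact}

\subsection{Relations and free boxes}

Fix a length vector $q$. Call $h\in(0,\infty]^d$ \emph{free} if no relation has $|v_j|<h_j$ for all $j$. It suffices to check minimal relations, because every relation dominates a minimal one in absolute value.

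An \emph{$h$-cell} is a product of integer intervals in which any two points differ by less than $h_j$ in each coordinate $j$. If $h$ is free, then $x\mapsto q\cdot x$ is injective on each $h$-cell. The set $\Z^d\cap B(Rh)$ is a union of at most $(2R+1)^d$ such cells.

\begin{lemma}\label{lem:basic}
Let $a=a_k$.
\begin{enumerate}
\item[(a)] Every minimal relation has $\|v\|_1\le2a$. Hence $D\le\log_2a+4$.
\item[(b)] The minimal relations can be listed in time $(k\log(2a))^{O(k)}$.
\item[(c)] Given a free $h$, an $h$-cell and $s\in\Z$, one can find the solution of $q\cdot x=s$ in the cell, or report that there is none, in time $k^{O(k)}\poly(\log(2a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use a standard reordering argument. Write $0=q\cdot v$ as a sum of $\|v\|_1$ terms $\pm q_j$. Order them by taking a negative term when the running sum is positive, and a positive term otherwise. All partial sums lie in $(-a,a]$. If $\|v\|_1>2a$, two of the first $\|v\|_1$ partial sums agree. The terms between them form a relation that contradicts minimality.

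(b) An integer program with $n$ variables and bit size $L$ can be solved in time $n^{O(n)}\poly(L)$ \cite{Kannan}. A minimal relation $v$ is the only relation with its pattern of zeros, signs and scales: if $v'$ were another, then $v-v'$ would contradict minimality. For each of the $O(\log(2a))^d$ patterns, find a relation with that pattern if one exists, and test it for minimality. This takes $O(d^2)$ integer programs per pattern.

(c) Any two coordinates support a relation with entries of size at most $a$. So at most one side $h_j$ exceeds $2a$. Translate the cell to contain the origin. If no side exceeds $2a$, then either $|s|>2da^2$ and there is no solution, or we have an integer program of size $\poly(k,\log(2a))$. If $h_j>2a$, then by (a) the vector $h$ stays free when $h_j$ is replaced by $\infty$. The other coordinates are then determined by a congruence modulo $q_j$, which is again a program of that size. Solve it, compute $x_j$, and check its range.
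\end{proof}

\subsection{Hypothesis selection}

We use the minimum distance method \cite{DL}, in a form that allows signed candidates.

\begin{lemma}\label{lem:select}
Let $g_1,\dots,g_L\in\ell_1(\Z)$, and let $\Phi$ be the set of functions $\mathrm{sign}(g_i-g_j)$. Given estimates to within $\delta$ of $\langle P,\varphi\rangle$ and $\langle g_i,\varphi\rangle$ for all $i$ and all $\varphi\in\Phi$, one can choose $i$ with $\|g_i-P\|_1\le3\min_j\|g_j-P\|_1+4\delta$. With probability $0.99$, $O(\log(2L)/\delta^2)$ draws from $P$ provide the required estimates of $\langle P,\varphi\rangle$.
\end{lemma}

\begin{proof}
Choose $i$ to minimize the estimate of $\Delta_i=\max_{\varphi\in\Phi}|\langle g_i-P,\varphi\rangle|$. For every $j$,
\[
\|g_i-g_j\|_1\le\Delta_i+\Delta_j\le2\Delta_j+4\delta\le2\|g_j-P\|_1+4\delta.
\]
Now apply the triangle inequality. The last claim follows from Hoeffding's inequality and a union bound.
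\end{proof}

\section{A tool for kernel-based learning}

Uniform kernels have too much bias to give the exponent $2$. We use a smooth frequency cutoff instead, an idea applied to sums with small support in \cite{DKSa}.

\begin{lemma}\label{lem:kernel}
Let $r\ge1$ and $u$ be integers with $u=0$ or $u\ge4r$. There are a function $\kappa_u:\Z\to\R$ supported on $[-u,u]$, and a polynomial $p_u$ of degree $O(r)$ computable in time $\poly(r)$, such that:
\begin{enumerate}
\item[(a)] $\|\kappa_u\|_1\le5$ and $\|\kappa_u\|_\infty\le4r/(u+1)$;
\item[(b)] $\|\beta*\kappa_u-\beta\|_1=O(2^{-r})$ whenever $\beta=\Bin(M,1/2)$ with $M\ge u^2$;
\item[(c)] $\sum_{|n|\le3u}|p_u(n)-\kappa_u(n)|=O(2^{-r})$, and $|p_u(n)|=O(r/(u+1))$ for $|n|\le3u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u=0$ take the point mass at $0$ and $p_0=1$. Otherwise put $b=u/(2r)\ge2$. Let $\phi$ be the convolution of $1_{[-3,3]}$, the uniform density on $[-1,1]$, and $r$ uniform densities on $[-1/r,1/r]$. Then $0\le\phi\le1$, with $\phi=1$ on $[-1,1]$ and $\phi=0$ outside $[-5,5]$. Its inverse Fourier transform is
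\[
\psi(x)=\frac1{2\pi}\int\phi(\omega)e^{i\omega x}\,d\omega=\frac{\sin3x}{\pi x}\cdot\frac{\sin x}{x}\cdot\left(\frac{\sin(x/r)}{x/r}\right)^r.
\]
Set $\psi_b(n)=\psi(n/b)/b$, and let $\kappa_u$ be its restriction to $[-u,u]$. We have $|\psi(x)|\le\min(1,x^{-2})$, with an extra factor $2^{-r}$ when $|x|\ge2r$. This gives (a), as well as $\|\psi_b\|_1\le5$ and $\|\psi_b-\kappa_u\|_1\le5\cdot2^{-r}$.

For (b) we may take $M=u^2$, since convolving with a distribution does not increase the $\ell_1$ norm. Put $f=\beta*\psi_b-\beta$. On $[-\pi,\pi]$ the Fourier series of $\psi_b$ equals $\phi(b\omega)$, and $|\hat\beta(\omega)|\le e^{-u^2\omega^2/8}$. Therefore
\[
\|f\|_\infty\le\frac1\pi\int_{1/b}^\infty e^{-u^2\omega^2/8}\,d\omega=O(e^{-r^2/2}/u).
\]
The points within $(r+1)u$ of $M/2$ thus contribute $O(re^{-r^2/2})$ to $\|f\|_1$. The other points contribute $O(e^{-2r^2}+2^{-r})$, by Hoeffding's inequality and the tail bound for $\psi_b$. This proves (b).

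The integral formula gives $|\psi^{(n)}|\le2\cdot5^n$. On $[-6r,6r]$, the Taylor polynomial of $\psi$ with $n=170r$ terms therefore has error at most $2(30er/n)^n\le2^{1-n}$. Rescaling this polynomial as we rescaled $\psi$ gives (c). Its coefficients are rational multiples of $1/\pi$, and it suffices to know $1/\pi$ to $r$ bits.
\end{proof}

\section{Setup for the upper bounds}\label{sec:setup}

Fix an $\A$-sum $S=\sum_iX_i$ and an integer $r\ge1$. Give each pair $\{a,b\}\subset\A$ the weight
\[
w_{ab}=\sum_i\Pr[X_i=a]\Pr[X_i=b].
\]
This weighted graph also appears in \cite{DDKT}. Let $T$ be a spanning tree of maximum weight, with length vector $q$ and edge weights $w_1,\dots,w_d$. Let $\chi(a)\in\{0,1\}^d$ indicate the edges on the path from the root to $a$. Then
\[
S=Na_1+q\cdot Y,\qquad\text{where } Y=\sum_i\chi(X_i).
\]
Put $M_j=\lfloor w_j\rfloor$ if $w_j\ge4r$, and $M_j=0$ otherwise. Put $\sigma_j=\sqrt{M_j+1}$.

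\begin{lemma}\label{lem:tree}
The vector $Y$ has the following properties.
\begin{enumerate}
\item[(a)] $\Cov(Y)\succeq\diag(w_1,\dots,w_d)$, and $\Var(Y_j)\le k^2w_j/4$.
\item[(b)] $\Pr[Y-\E Y\notin B(2kr\sigma)]\le2de^{-r}$.
\item[(c)] $Y$ is $de^{-r}$-close to a vector $Z+W$, where $Z,W_1,\dots,W_d$ are independent and $W_j\sim\Bin(M_j,1/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Cov(Y)=\sum_{a<b}w_{ab}(\chi(a)-\chi(b))(\chi(a)-\chi(b))^{\top}$. The tree edges contribute $\diag(w)$. At most $k^2/4$ pairs cross the cut defined by edge $j$, and each has weight at most $w_j$ by the choice of $T$. This proves (a).

It follows that $\Var(Y_j)\le k^2r\sigma_j^2$. Since $Y_j$ is a sum of independent indicators, Bernstein's inequality gives (b).

For (c) we use the classical device of extracting a Bernoulli part. Generate $X_i$ by drawing two independent copies of it and choosing one with a fair coin. The number of indices whose two copies are the endpoints of edge $j$ has mean $2w_j$. By a Chernoff bound it is less than $M_j$ with probability at most $e^{-r}$. When this happens for no $j$, reserve $M_j$ of these coins for each edge $j$. Each reserved coin decides whether the $j$th unit vector is added to $Y$. Conditionally on everything else, these coins produce $W$.
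\end{proof}

\section{Structural results: finding a free box}\label{sec:structure}

\subsection{Shrinking a box}

Every generalized arithmetic progression contains a proper one of comparable size (see \cite{TV}). We need a version that keeps the generators and identifies the new side lengths. The following construction is a variant of Davenport's lemma in the geometry of numbers \cite{Dav}.

Put $\Gamma=4^d$. The inputs are a length vector $q$, a vector $\sigma\in(0,\infty)^d$ and a threshold $\lambda\in(0,\infty]$. The \emph{size} of $v$ is $\max_j|v_j|/\sigma_j$. For $t=1,2,\dots$ do the following.
\begin{enumerate}
\item Call a relation \emph{admissible} if $|v_{j_s}|<h_{j_s}$ for all $s<t$. Let $\lambda_t$ be the least size of an admissible relation, or $\infty$ if there is none.
\item If $\lambda_t\ge\lambda$, set $h_j=\lambda\sigma_j$ for all $j\notin\{j_1,\dots,j_{t-1}\}$ and stop.
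\item Otherwise choose an admissible minimal relation $v^t$ of size $\lambda_t$, and a \emph{pivot} $j_t$ with $|v^t_{j_t}|=\lambda_t\sigma_{j_t}$. Set $h_{j_t}=|v^t_{j_t}|/\Gamma$.
\end{enumerate}
A minimal choice exists in step 3, since passing to a dominated relation preserves admissibility and does not increase size. The admissible sets shrink, so the $\lambda_t$ are nondecreasing. For $s<t$ we have
\begin{equation}\label{eq:small}
|v^t_{j_s}|<\lambda_s\sigma_{j_s}/\Gamma\le\lambda_t\sigma_{j_s}/\Gamma.
\end{equation}
Hence the pivots are distinct and the procedure stops.

\begin{lemma}\label{lem:shrink}
The output of the procedure satisfies the following.
\begin{enumerate}
\item[(a)] $h$ is free, $h\le\lambda\sigma$, and each $v^t$ lies in $B(\Gamma h)\cap B(\lambda\sigma)$.
\item[(b)] Every $z\in\R^d$ has a unique expression $z=\Pi z+\sum_tc_tv^t$ in which $\Pi z$ vanishes at the pivots. The $c_t$ depend only on the pivot coordinates of $z$, and $\Pi B(\sigma)\subseteq B(\Gamma\sigma)$.
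\item[(c)] Let $\lambda<\infty$ and $R'=\Gamma(R/\lambda+d)$. For each $z\in\Z^d\cap B(R\sigma)$ there is a $z'\in\Z^d\cap B(R'h)$ with $q\cdot z'=q\cdot z$ and $z'-\Pi z\in B(d\lambda\sigma/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $h\le\lambda\sigma$ and $v^t\in B(\lambda_t\sigma)\subseteq B(\lambda\sigma)$. A relation with $|v_j|<h_j$ for all $j$ would be admissible at the last stage and have size less than $\lambda$. So $h$ is free. The bound $|v^t_{j_s}|\le\Gamma h_{j_s}$ follows from admissibility when $s<t$, and from $\lambda_t\le\lambda_s$ when $s\ge t$. At a non-pivot, $|v^t_j|\le\lambda\sigma_j=h_j$.

(b) Put $y_t=c_t\lambda_t$. The conditions at the pivots are the square system
\[
\sum_t\frac{v^t_{j_s}}{\lambda_t\sigma_{j_s}}\,y_t=\frac{z_{j_s}}{\sigma_{j_s}}\qquad(s=1,2,\dots).
\]
Its coefficients have absolute value $1$ for $t=s$ and at most $1$ for $t<s$. By (\ref{eq:small}) they are at most $1/\Gamma$ in absolute value for $t>s$. So for $z\in B(R\sigma)$ any solution satisfies
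\[
|y_s|\le R+\sum_{t<s}|y_t|+d\|y\|_\infty/\Gamma.
\]
By induction $|y_s|\le2^{s-1}(R+d\|y\|_\infty/\Gamma)$. Since $2^{d-1}d/\Gamma\le1/4$, we get $\|y\|_\infty\le2^dR$. The case $R=0$ shows that the system is invertible. The case $R=1$ gives $|(\Pi z)_j|\le(1+d2^d)\sigma_j\le\Gamma\sigma_j$.

(c) Take $z'=z-\sum_t\lfloor c_t\rceil v^t$. By (a), $z'-\Pi z$ lies in both $B(d\Gamma h/2)$ and $B(d\lambda\sigma/2)$. By (b), $\Pi z\in B(\Gamma Rh/\lambda)$, because $\Pi z$ vanishes at the pivots and $\sigma_j=h_j/\lambda$ elsewhere.
\end{proof}

\subsection{Listing the possible boxes from two samples}

The next lemma is where the depth enters the upper bounds.

\begin{lemma}\label{lem:list}
Fix an integer $r\ge\ln(1000d)$ and $0<\lambda\le1/(2000d^2)$. From a spanning tree $T$ and an integer $s$ one can construct a list $\cH(T,s)$ of at most $D^{2d}(2^dr/\lambda)^{O(d)}$ free vectors, in time $(2^dr\log(2a_k)/\lambda)^{O(d)}$, with the following property.

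Let $S$ be an $\A$-sum, let $T$ and $\sigma$ be as in Section~\ref{sec:setup}, and let $h$ be an output of the procedure above. If $s$ is the difference of two independent draws from $S$, then with probability $0.99$ the list $\cH(T,s)$ contains a vector $\tilde h$ with $h/2<\tilde h\le h$.
\end{lemma}

\begin{proof}
Put $R'=\Gamma(4kr/\lambda+d)$. For each free $H\in(\cL(q)\cup\{\infty\})^d$, find all $x\in\Z^d\cap B(2R'H)$ with $q\cdot x=s$. There is at most one in each of at most $(4R'+1)^d$ cells. For each such $x$, list all free vectors $\tilde h$ such that, for every $j$,
\[
\tilde h_j\in\{\ell/\Gamma:\ell\in\cL(q)\}\ \cup\ \{2^{-i}(|x_j|+1): i\in\Z,\ 0\le i\le\log_2(4R')\}.
\]
The size bound follows by counting, and the time bound follows from Lemma~\ref{lem:basic}.

\medskip\noindent{\bf One of the vectors $H$ exceeds $h/2$.}
Let $H_j$ be the least element of $\cL(q)\cup\{\infty\}$ greater than $h_j/2$. Every minimal relation has a coordinate with $|v_j|\ge h_j$. The scale of $v_j$ exceeds $h_j/2$, so $H_j\le|v_j|$. Thus $H$ is free.

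\medskip\noindent{\bf One of the solutions $x$ reveals $h$.}
Write $s=q\cdot z$, where $z=Y-Y'$ is the difference of two independent copies of $Y$. By Lemma~\ref{lem:tree}(b), $z\in B(4kr\sigma)$ except with probability $4de^{-r}$. In that case the vector $z'$ of Lemma~\ref{lem:shrink}(c) is among the solutions found.

For a non-pivot $j$, the quantity $(\Pi z)_j$ is $z_j$ plus a function of the pivot coordinates of $z$. Replace $Y$ by $Z+W$, at a total cost of $de^{-r}$, and condition on everything except $W_j$. Each atom of $W_j$ has mass at most $1/\sigma_j$. So if $\sigma_j\ge1000d$, then
\[
\Pr\big[|(\Pi z)_j|\le\sigma_j/(1000d)\big]\le3/(1000d).
\]
All the exceptional events together have probability at most $5de^{-r}+0.003<0.01$.

Outside them, a non-pivot with $\sigma_j\ge1000d$ has
\[
|z'_j|\ge\sigma_j/(1000d)-d\lambda\sigma_j/2\ge\lambda\sigma_j=h_j.
\]
A non-pivot with $\sigma_j<1000d$ has $h_j\le1$. Since also $h_j\ge\lambda\ge1/R'$, every non-pivot satisfies $h_j\le|z'_j|+1\le2R'h_j$. One of the listed values for coordinate $j$ therefore lies in $(h_j/2,h_j]$. The same holds at a pivot, where $\Gamma h_j$ is the absolute value of a nonzero entry of a minimal relation. The resulting $\tilde h$ is free because $\tilde h\le h$.
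\end{proof}

\section{The learning result: Proof of Theorem~\ref{thm:fast}}

Let $\zeta=c\,6^{-k}\eps$, and let $S$ be an $\A$-sum with $\dtv(P,S)\le\zeta$. Put
\[
r=\lceil\log_2(2d/\zeta)\rceil,\quad\lambda=\frac1{2000d^2},\quad R'=\Gamma(4kr/\lambda+d),\quad J=\lceil80rR'+2\rceil^d.
\]
We write $\Xi$ for quantities bounded by $(2^kr)^{O(k)}$, and hence by $2^{O(k^2)}\log^{O(k)}(1/\eps)$.

\subsection{Constructing the candidates}

Draw two points from $P$ and let $s$ be their difference. Draw $m=\lceil(60r)^dJ/\zeta^2\rceil$ further points, with empirical distribution $\hat P$. For each spanning tree $T$ and each $\tilde h\in\cH(T,s)$, build a candidate $g$ in three steps.
\begin{enumerate}
\item Set $u_j=\lfloor\tilde h_j/5\rfloor$ if this is at least $4r$, and $u_j=0$ otherwise. Then $\Z^d\cap B(2u)$ is an $\tilde h$-cell.
\item Repeat $200J$ times, stopping early if no sample is left: choose a uniformly random unassigned sample $y$ as a \emph{center}, and assign to it all unassigned samples of the form $y+q\cdot x$ with $x\in\Z^d\cap B(u)$.
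\item For each assigned sample $y+q\cdot x$ and each $z\in\Z^d\cap B(2u)$, put mass $m^{-1}\prod_jp_{u_j}(z_j-x_j)$ at $y+q\cdot z$. Let $g$ be the sum of these signed masses.
\end{enumerate}
The contribution of one center is a polynomial in $z$ with $O(r)^d$ coefficients, and we store it in this form. (Expanding about centers is a familiar device from fast kernel summation.) By Lemma~\ref{lem:basic}(c), constructing $g$ takes time $m\,\Xi\,\poly(\log(2a_k))$. Evaluating it at a point takes time $\Xi\,\poly(\log(2a_k))$.

\subsection{One candidate is accurate}

Let $T,\sigma,h$ be associated with $S$. By Lemma~\ref{lem:list} and coupling, with probability at least $0.99-2\zeta$ some listed vector satisfies $h/2<\tilde h\le h$. Fix this vector. Then
\[
u_j^2\le M_j\qquad\text{and}\qquad h_j\le40r(u_j+1).
\]
Put $U=\prod_j(u_j+1)$. Let $\kappa$ be the image of the signed measure $\prod_j\kappa_{u_j}$ under $x\mapsto q\cdot x$. This map is injective on its support, so
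\[
\|\kappa\|_1\le5^d\qquad\text{and}\qquad\|\kappa\|_2^2\le(20r)^d/U.
\]

\medskip\noindent{\bf Bias.}
Apply Lemma~\ref{lem:kernel}(b) one coordinate at a time. It shows that convolving the vector $W$ of Lemma~\ref{lem:tree}(c) with $\prod_j\kappa_{u_j}$ changes its law by $O(d5^d2^{-r})$ in $\ell_1$. Adding $Z$ and mapping to $\Z$ cannot increase this error. Since $P$ is $2\zeta$-close to $Na_1+q\cdot(Z+W)$,
\begin{equation}\label{eq:bias}
\|P*\kappa-P\|_1=O(5^d\zeta).
\end{equation}

\medskip\noindent{\bf Sampling error.}
Let $E$ be the set of values $Na_1+q\cdot x$ with $x\in\Z^d\cap(\E Y+B(2kr\sigma))$. Then $P(E)\ge1-2\zeta$. By Lemma~\ref{lem:shrink}(c), $E$ lies in a translate of $q\cdot(\Z^d\cap B(R'h))$. Hence $E$ is covered by $J$ \emph{tiles}, each a translate of $q\cdot\prod_j\{0,\dots,u_j\}$. In particular $|E+\mathrm{supp}(\kappa)|\le3^dJU$.

Independence of the samples gives $\E\|((\hat P-P)1_E)*\kappa\|_2^2\le\|\kappa\|_2^2/m$. We use Cauchy--Schwarz for this part, and $\|\kappa\|_1\le5^d$ for the part outside $E$, to get
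\begin{equation}\label{eq:var}
\E\|(\hat P-P)*\kappa\|_1\le\sqrt{(60r)^dJ/m}+4\cdot5^d\zeta=O(5^d\zeta).
\end{equation}

\medskip\noindent{\bf Error from grouping.}
Let $m_0$ be the number of samples outside $E$. With probability $0.99$ we have $m_0\le200\zeta m$. While more than $2m_0$ samples are unassigned, the next center lies in $E$ with probability at least $1/2$. Such a center removes all remaining samples in its tile, and this can happen at most $J$ times. So the expected number of rounds before at most $2m_0$ samples remain is at most $2J$. With probability $0.99$, then, $200J$ rounds are enough.

For an assigned sample, Lemma~\ref{lem:kernel}(c) shows that using the polynomials in place of the kernels costs $O(d6^d2^{-r})/m$ in $\ell_1$. Omitting an unassigned sample costs at most $5^d/m$. Thus
\begin{equation}\label{eq:group}
\|g-\hat P*\kappa\|_1=O(6^d\zeta).
\end{equation}

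Combine (\ref{eq:bias}), (\ref{eq:var}) and (\ref{eq:group}), using Markov's inequality for (\ref{eq:var}). If $c$ is small enough, then with probability $0.95$ some candidate has $\|g-P\|_1\le\eps/20$.

\subsection{Selecting a hypothesis and sampling from it}

There are $k^{k-2}$ trees, so there are $L\le D^{2d}\,\Xi$ candidates. For a candidate $g$, let $\nu$ be the law of $y+q\cdot z$, where $y$ is a uniformly chosen center and $z$ is uniform on $\Z^d\cap B(2u)$. We can sample from $\nu$, and evaluate it, within the time bound for evaluating $g$. Lemma~\ref{lem:kernel}(c) gives $|g|\le\Xi\nu$ pointwise.

Now $\langle g,\varphi\rangle=\E_\nu[g\varphi/\nu]$. So with probability $0.99$, $\Xi\log(2L)/\eps^2$ draws from each $\nu$ estimate all these inner products to within $\eps/20$. Lemma~\ref{lem:select}, with $O(\log(2L)/\eps^2)$ fresh draws from $P$, then selects a candidate with $\|g-P\|_1\le\eps/2$.

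We output $g_+/\|g_+\|_1$, where $g_+=\max(g,0)$. It is within $2\|g_+-P\|_1\le\eps$ of $P$ in $\ell_1$. Rejection sampling from $\nu$ generates it in $\Xi$ expected trials.

The total failure probability is below $1/10$. The number of samples is $(\Xi+O(k\log D))/\eps^2$. The time is at most $L^4\,\Xi\,\eps^{-2}\log^{O(k)}(a_k/\eps)$, which is within the stated bound because $D\le\log_2a_k+4$. \qed

\section{Polynomial dependence on $k$: Proof of Theorem~\ref{thm:poly}}

We may assume $\opt<1/3$, and it suffices to reach error $3\,\opt+O(\eps)$. By Fact~\ref{fact:round} there is an $\A$-sum $S$ with $\dtv(P,S)\le\opt+2\eps\le0.4$ in which every possible outcome of every summand has probability at least $\tau=1/\poly(k/\eps)$.

\medskip\noindent{\bf Removing a sparse part.}
Let $N_0$ be a sufficiently large polynomial in $k/\eps$. Whenever a pair $\{a,b\}$ lies in the support of at least one but fewer than $N_0$ remaining summands, remove those summands. Each pair triggers at most one removal. We obtain $S=S_0+S_1$, where $S_0$ has at most $k^2N_0$ summands, and each weight $w_{ab}$ of $S_1$ is either zero or at least $N_0\tau^2$.

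Apply Sections~\ref{sec:setup} and~\ref{sec:structure} to $S_1$, with $r=\lceil\ln(1000d)\rceil$ and $\lambda=\eps/(2000d^2)$. Let $F$ be the set of tree edges of positive weight. For $j\in F$ we have $w_j\le\sigma_j^2\le2w_j$. For $j\notin F$ we have $\sigma_j=1$, and $Y_j$ is constant by Lemma~\ref{lem:tree}(a).

\medskip\noindent{\bf Passing to a Gaussian.}
For $j\in F$, let $C_j$ count the summands of $S_1$ that equal the child endpoint of edge $j$. Thus $C_j$ is $Y_j$ minus the sum of $Y_{j'}$ over the edges $j'$ immediately below $j$. Up to a constant integer vector, $C=KY_F$, where $K$ is determined by $T$ and $F$. The matrix $K$ is integral, and its inverse has entries in $\{0,1\}$. By Lemma~\ref{lem:tree}(a), all eigenvalues of $\Cov(C)$ are at least $N_0\tau^2/k^2$.

On $\R^F\subseteq\R^d$ define $[x]=K^{-1}\lfloor Kx\rceil$. This rounding commutes with integer translations. For large $N_0$, Fact~\ref{fact:clt} shows that for every possible value $y$ of $Y$,
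\begin{equation}\label{eq:gauss}
\dtv(Y-y,[G])\le\eps,\qquad\text{where }G\sim\mathcal N(\E Y-y,\Cov(Y)).
\end{equation}
If $F$ is empty this holds trivially.

\medskip\noindent{\bf Projecting away the short relations.}
The $v^t$ are integer vectors in $B(\lambda\sigma)$, so they vanish outside $F$. Let $V=\sum_tU_tv^t$, with the $U_t$ independent and uniform on $[0,1]$. Always $\sum_{j\in F}V_j^2/w_j\le2d^3\lambda^2\le\eps^2$. Since $\Cov(G)\succeq\diag(w)$, it follows that $\dtv(G,G+V)\le\eps$.

The function $x\mapsto q\cdot[x]$ is periodic under the lattice generated by the $v^t$. The vector $V$ is uniform on a fundamental domain of this lattice in its span, and $G-\Pi G$ lies in that span. Conditioning on $G$, we see that
\begin{equation}\label{eq:project}
q\cdot[G+V]\ \text{ and }\ q\cdot[\Pi G+V]\ \text{ have the same law.}
\end{equation}

\medskip\noindent{\bf A short list of hypotheses.}
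Consider two draws $s=s_0+s_1$ and $s'=s_0'+s_1'$ from $S_0+S_1$, and let $y$ be the value of $Y$ in the first. With probability $0.98$, we have $y-\E Y\in B(2kr\sigma)$ and the list $\cH(T,s_1-s_1')$ contains a vector $\tilde h$ with $h/2<\tilde h\le h$. Suppose this happens. By (\ref{eq:gauss}) and (\ref{eq:project}), $S$ is $2\eps$-close to
\begin{equation}\label{eq:form}
(s-s_0)+S_0+q\cdot[\Pi G+V],
\end{equation}
where $S_0$, $G$ and $V$ are independent. Given only $s$ and $s'$, we enumerate the following data.
\begin{itemize}
\item The tree $T$, the set $F$ and the pivots. There are $k^{O(k)}$ choices.
\item The values $s_0,s_0'$, and an $\eps$-approximation of $S_0$ obtained by putting the probabilities of its summands on a grid. There are $\exp(\poly(k/\eps))$ choices.
\item The vector $\tilde h$. There are $D^{2d}(2^k/\eps)^{O(k)}$ choices.
\item The relations $v^t$. They lie in $B(2\Gamma\tilde h)$, which contains at most $(4\Gamma+1)^d$ relations because $\tilde h$ is free. There are $2^{O(k^3)}$ choices.
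\item An $O(\eps)$-approximation of the Gaussian $\Pi G$. We claim that $(2^k/\eps)^{O(k^2)}$ choices suffice.
\end{itemize}

To prove the claim, let $F'$ be the set of non-pivots in $F$. The vector $\Pi G$ lies in $\R^{F'}$. Since $\Pi$ fixes the unit vectors of $\R^{F'}$, its covariance there dominates $\diag(w_j)_{j\in F'}$. By Lemmas~\ref{lem:tree}(a) and~\ref{lem:shrink}(b), its $j$th coordinate has absolute mean and standard deviation at most $2kr\Gamma\sigma_j$. Divide coordinate $j$ by $\tilde h_j\in(\lambda\sigma_j/2,\lambda\sigma_j]$. The covariance now dominates the identity, and all parameters are bounded by $2^{O(k)}/\eps^2$. Rounding them to multiples of $\eps/k^2$ changes the law by $O(\eps)$, by Pinsker's inequality. This proves the claim.

So the pair $(s,s')$ yields $D^{2d}\exp(\poly(k/\eps))$ hypotheses of the form (\ref{eq:form}). With probability $0.98$, one of them is $O(\eps)$-close to $S$.

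\medskip\noindent{\bf Selection.}
Two draws from $P$ can be coupled to agree with two draws from $S$ with probability at least $0.36$. A pair drawn from $P$ therefore yields a good list with probability at least $0.34$. The union of the lists from ten independent pairs is good with probability at least $0.98$. Applying Lemma~\ref{lem:select} to this union proves the theorem. \qed

\section{Lower bound for every support: Proof of Theorem~\ref{thm:lower}}

With $N=1$ the target is an arbitrary distribution on $k$ points, so the standard bound for that problem gives $m^*=\Omega(k/\eps^2)$. This implies the theorem when $D\le k^{C_1}$ for a constant $C_1$. Assume from now on that $D>k^{C_1}$, with $C_1$ large.

Fix a tree with $|\cL(q)|=D-2$. Translating $\A$ and dividing it by a common factor changes neither the relations nor the learning problem. So we may assume $\gcd(q_1,\dots,q_d)=1$.

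\subsection{From scales to large free boxes}

The next lemma holds for any length vector.

\begin{lemma}\label{lem:large}
For each $\ell\in\cL(q)$ there are distinct indices $j,j'$ and a free vector $h\ge1/\Gamma$ such that $\ell\le\Gamma h_j<2\ell$, the only infinite entry of $h$ is $h_{j'}$, and $B(\Gamma h)$ contains $d-1$ linearly independent relations.
\end{lemma}

\begin{proof}
Take a minimal relation $v$ with $\ell\le|v_j|<2\ell$. Run the procedure of Section~\ref{sec:structure} with $\sigma_i=\max(|v_i|,1/2)$ and $\lambda=\infty$. Minimality gives $\lambda_1=1$, so we may choose $v^1=v$ and $j_1=j$.

While two non-pivots remain, a relation supported on them is admissible. Hence there are at least $d-1$ pivots. There are no more, since the $v^t$ are independent by Lemma~\ref{lem:shrink}(b) and are orthogonal to $q$. Each finite side is a positive integer divided by $\Gamma$. Lemma~\ref{lem:shrink}(a) gives the rest.
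\end{proof}

At least $(D-2)/d^2$ scales give the same pair $(j,j')$. Renumber so that $j=1$ and $j'=d$. Put $\gamma=1/(4d^2\Gamma)$. The values $h_1$ from different scales lie in different dyadic intervals, and $\log_2\gamma^{-d-2}=O(d^2)$. We can therefore keep
\[
L\ge\Omega(D/k^4)-1\ge\sqrt D
\]
of these vectors so that each has $h_1>\gamma^{-d}$, and any two values of $h_1$ differ by a factor greater than $\gamma^{-d-2}$.

Let $Q=|q_d|$ and $q'=(q_1,\dots,q_{d-1})$. Deleting the last coordinate identifies the relations with the nonzero points of
\[
\Lambda=\{x\in\Z^{d-1}:q'\cdot x\equiv0\pmod Q\}.
\]
This lattice has determinant $Q$, and its dual is $\Lambda^*=\Z^{d-1}+\Z q'/Q$. For $\theta\in\Z_Q$, let $\xi(\theta)\in[-1/2,1/2)^{d-1}$ be the representative of $\theta q'/Q$ modulo $\Z^{d-1}$. Each retained $h$ satisfies
\begin{equation}\label{eq:dual}
\prod_{i<d}h_i\le Q,\qquad\text{and}\qquad\max_{i<d}h_i|\xi_i(\theta)|\ge\frac1{d\Gamma}\quad\text{for all }\theta\ne0.
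\end{equation}
The first bound is Minkowski's convex body theorem, applied to the free box. For the second, $\xi(\theta)$ is a nonzero point of $\Lambda^*$. It therefore has a nonzero integer inner product with one of the $d-1$ independent vectors given by Lemma~\ref{lem:large}.

\subsection{A hard family modulo $Q$}

Fix a retained $h$. Put $\rho_1=\gamma^{-d}/h_1$, and $\rho_i=\gamma/h_i$ for $1<i<d$. All these numbers are less than $1$. Define
\[
\|x\|_\rho^2=\sum_{i<d}\frac{x_i^2}{\rho_i^2},\qquad\cE(\theta)=\sum_{i<d}\frac{1-\cos2\pi\xi_i(\theta)}{\rho_i^2},\qquad\cE_*=\min_{\theta\ne0}\cE(\theta).
\]
For every $x\in\xi(\theta)+\Z^{d-1}$, elementary bounds on the cosine give
\begin{equation}\label{eq:cos}
8\|\xi(\theta)\|_\rho^2\le\cE(\theta)\le20\|x\|_\rho^2.
\end{equation}

\begin{lemma}\label{lem:locate}
We have $0<\cE_*\le20d$. Every $\theta\ne0$ with $\cE(\theta)\le2\cE_*$ satisfies $\gamma\le h_1|\xi_1(\theta)|\le\gamma^{-d-1}$.
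\end{lemma}

\begin{proof}
By (\ref{eq:dual}), $\prod_i\rho_i\ge1/Q$. Minkowski's theorem gives a nonzero $x\in\Lambda^*$ with $|x_i|\le\rho_i<1$ for all $i$. It is not an integer vector, so it represents some $\theta\ne0$. Now (\ref{eq:cos}) gives $\cE_*\le20d$. Positivity holds because $\xi(\theta)\ne0$ for $\theta\ne0$.

If $\cE(\theta)\le2\cE_*$, then (\ref{eq:cos}) gives $|\xi_i(\theta)|\le\sqrt{5d}\,\rho_i$ for all $i$. For $i=1$ this yields the upper bound. For $i>1$ it yields $h_i|\xi_i(\theta)|\le\sqrt{5d}\,\gamma<1/(d\Gamma)$. So the maximum in (\ref{eq:dual}) is attained at $i=1$, which yields the lower bound.
\end{proof}

Put $\alpha=12\eps\le1/2$ and $\mu_i=\ln(1/\alpha)/(2\cE_*\rho_i^2)$. Let $f_h$ be the law of
\[
\sum_{i<d}q_i(Z_i-Z_i')\bmod Q,
\]
where all the variables are independent and $Z_i,Z_i'$ are Poisson with mean $\mu_i$. Its Fourier coefficients are $\hat f_h(\theta)=\alpha^{\cE(\theta)/\cE_*}$.

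\begin{lemma}\label{lem:family}
The $L$ distributions $f_h$ have pairwise total variation distance at least $3\eps$. Each has Kullback--Leibler divergence at most $\ln(1+k^{Ck}\eps^2)$ from the uniform distribution on $\Z_Q$.
\end{lemma}

\begin{proof}
Let $\theta$ attain $\cE_*$ for $h$, so that $\hat f_h(\theta)=\alpha$. For another retained vector $h'$, the two ranges for $|\xi_1(\theta)|$ in Lemma~\ref{lem:locate} are disjoint. Hence $\hat f_{h'}(\theta)\le\alpha^2$, and $\|f_h-f_{h'}\|_1\ge\alpha-\alpha^2\ge6\eps$.

By (\ref{eq:cos}), the points $\xi(\theta)$ are at least $\sqrt{\cE_*/20}$ apart in $\|\cdot\|_\rho$. Those with $\cE(\theta)\le n\cE_*$ lie in a ball of radius $\sqrt{n\cE_*/8}$. Comparing volumes shows that, for $n\ge1$, there are at most $(1+\sqrt{10n})^{d-1}\le(5n)^d$ of them. By Parseval's identity, the $\chi^2$ divergence from uniform is
\[
\sum_{\theta\ne0}\hat f_h(\theta)^2\le\sum_{n\ge1}(5n+5)^d\alpha^{2n}\le\alpha^2\sum_{n\ge1}(5n+5)^d4^{1-n}\le k^{Ck}\eps^2.
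\]
By Jensen's inequality, the Kullback--Leibler divergence is at most $\ln(1+\chi^2)$.
\end{proof}

\subsection{Concluding the proof}

We lift this family to $\A$-sums, following the reduction in \cite{DLS}. For each edge $i<d$ take $2N_1$ summands supported on its endpoints. Half of them equal the child with probability $\mu_i/N_1$, and half equal the parent with probability $\mu_i/N_1$. Add $N_2$ summands that are uniform on the endpoints of edge $d$. The resulting $\A$-sum has the form
\[
S_h=s_*+W_h+Q\cdot\Bin(N_2,1/2),
\]
where $s_*$ and the number of summands do not depend on $h$. As $N_1\to\infty$, $W_h$ converges in total variation to $\sum_{i<d}q_i(Z_i-Z_i')$. As $N_2\to\infty$, the distance between the binomial and any fixed integer shift of it tends to zero. So for any $\delta>0$ we can choose $N_1$, and then $N_2$, so that every $S_h$ is $\delta$-close to
\[
s_*+F_h+Q\cdot\Bin(N_2,1/2),
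\]
where $F_h\sim f_h$ is regarded as an element of $\{0,\dots,Q-1\}$. A draw from this distribution can be simulated from a draw from $f_h$.

Suppose a learner uses $m$ samples, and take $\delta=\min(\eps/3,1/(10m))$. Run it on simulated samples, shift its output by $-s_*$, and reduce modulo $Q$. With probability at least $0.8$ the result is within $4\eps/3$ of $f_h$. By Lemma~\ref{lem:family} this identifies $h$.

For a uniformly random $h$, the mutual information between $h$ and the $m$ draws is at most $m\ln(1+k^{Ck}\eps^2)$, again by Lemma~\ref{lem:family}. Fano's inequality gives
\[
m\ln(1+k^{Ck}\eps^2)\ge0.8\ln L-\ln2=\Omega(\log D).
\]
This completes the proof. \qed

\section{Typical and structured supports: Proof of Theorem~\ref{thm:depth}}

\subsection{Random sets}

Choose $b_0,\dots,b_{k-1}$ independently and uniformly from $\{0,\dots,a\}$. They are distinct except with probability $O_k(1/a)$. Use the star centered at $b_0$, whose lengths are $q_i=b_i-b_0$ up to sign. A minimal relation of $(q_1,q_2,q_3)$ stays minimal when padded with zeros. So it suffices to find many scales for this triple.

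Fix a primitive $v\in\Z^3$ with $\|v\|_\infty=n\le a$; say $|v_3|=n$. The congruence $v_1q_1+v_2q_2\equiv0\pmod n$ has $n$ solutions in each $n\times n$ block, and the equation $q\cdot v=0$ then determines $q_3$. Hence
\begin{equation}\label{eq:prob}
\Pr[q\cdot v=0]\le\frac{n\lceil(a+1)/n\rceil^2}{(a+1)^3}\le\frac4{an}.
\end{equation}

Let $K=\lceil\log a\rceil$. For a power of two $x\in[K,\sqrt a]$ put $y=\lceil7a/x\rceil$, so that $x\le y\le a$ for large $a$. The box $[0,x]\times[0,y]^2$ has more than $7ay$ integer points, and $z\mapsto q\cdot z$ takes at most $6ay+1$ values on them. So some minimal relation has $|v_1|\le x$ and $\|v\|_\infty\le y$. Like every minimal relation, it is primitive.

Call $x$ \emph{bad} if some primitive relation has $|v_1|<x/K$ and $\|v\|_\infty\le y$. There are $O(nx/K)$ integer vectors with $|v_1|<x/K$ and $\|v\|_\infty=n$. By (\ref{eq:prob}), $x$ is bad with probability $O(xy/(Ka))=O(1/K)$.

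By Markov's inequality, with probability $1-O(1/K)$ at least half of the $\Theta(\log a)$ values $x$ are not bad. Each of these has a scale in $[x/(2K),x]$, and one scale serves $O(\log K)$ values of $x$. This proves (a).

\subsection{Polynomial families}

Here constants may depend on $f_1,\dots,f_k$. By Lemma~\ref{lem:basic}(a) we may assume that $b$ is large. There are finitely many trees on the index set, so fix one. Its lengths are $g_i(b)$ for nonzero $g_i\in\Z[x]$. Removing a common factor does not change the relations, so assume that $g_1,\dots,g_d$ have no nonconstant common factor. By B\'ezout's identity, $\gcd(g_1(b),\dots,g_d(b))$ is then bounded.

Take a scale $\ell$ and the vector $h$ from Lemma~\ref{lem:large}. Renumber so that $j=1$ and $j'=d$, and put $\Delta=\deg g_d$. The relations, with their last coordinate deleted, generate a lattice of determinant $|g_d(b)|/\gcd(g_1(b),\dots,g_d(b))$. It has $d-1$ independent vectors with entries bounded by $\Gamma h_i$. Therefore
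\begin{equation}\label{eq:vol}
\prod_{i<d}h_i=\Omega(b^\Delta).
\end{equation}

Let $n_1,\dots,n_{d-1}$ be non-negative integers with sum $\Delta+1$. Counting dimensions modulo $g_d$ and clearing denominators gives integer polynomials $u_1,\dots,u_d$, not all zero, with $\sum_iu_ig_i=0$ and $\deg u_i<n_i$ for $i<d$. (If $n_i=0$, this means $u_i=0$.) For large $b$ their values form a relation with $|u_i(b)|<C'b^{n_i-1}$ for $i<d$. One constant $C'$ serves all the finitely many choices of the $n_i$.

Now let $m_i\ge0$ be the least integer with $h_i<C'b^{m_i}$. If $\sum_{i<d}m_i>\Delta$, we could choose $n_i\le m_i$ with sum $\Delta+1$, and the relation above would contradict the freeness of $h$. So $\sum_{i<d}m_i\le\Delta$.

By (\ref{eq:vol}), the numbers $h_i/b^{m_i}$ have product $\Omega(1)$. Each is less than $C'$, so each is $\Theta(1)$. In particular $\ell=\Theta(b^{m_1})$ with $0\le m_1\le\Delta$. Only a bounded number of powers of two have this form, which proves (b). \qed

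\end{document}
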